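\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\HGS}{\textsf{HGS}}

\title{An $n^{1/5+\varepsilon}$-Approximation Algorithm for the Steiner $k$-Forest Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Steiner $k$-Forest problem we are given an $n$-point metric and a list of demand pairs, and we must connect at least $k$ of the pairs at minimum cost. The best known approximation ratio in terms of $n$ is $O(n^{1/4}\log^{12}n)$. We give a randomized polynomial-time algorithm, \HGS, with ratio $O(n^{1/5+\varepsilon})$ for every fixed $\varepsilon>0$. The algorithm first merges demands by hierarchical grouping, a technique introduced for vehicle routing. This reduces the problem to finding a cheap subgraph of large degree in a simple bipartite graph. It then searches for that subgraph by alternately intersecting a candidate set with a neighborhood and enlarging the result along a tree embedding of the metric. The same ratio follows for non-preemptive Dial-a-Ride on $n$ locations.
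\end{abstract}

\section{Introduction}\label{sec:intro}

A network operator often has to serve a quota of its customers and is free to choose which ones. When each customer wants two sites to be connected, this is the Steiner $k$-Forest problem of Hajiaghayi and Jain~\cite{HJ}. If all pairs must be connected, or if all pairs share an endpoint, a $2$-approximation is known~\cite{AKR,Garg}. The general problem appears to be much harder, because choosing the pairs amounts to finding a dense subgraph of the demand graph. The problem also matters for routing: Gupta, Hajiaghayi, Nagarajan and Ravi~\cite{GHNR} showed that an $\alpha$-approximation for it gives an $O(\alpha\log^2 n)$-approximation for single-vehicle non-preemptive Dial-a-Ride.

\vspace{0.5\baselineskip}
\noindent\textbf{Dense Subgraph Problems.}
On a star with unit edges, Steiner $k$-Forest is the Smallest $k$-Edge Subgraph problem. Chlamt\'a\v{c}, Dinitz and Krauthgamer~\cite{CDK} approximate that problem within $n^{3-2\sqrt2+\varepsilon}$, where $3-2\sqrt2\approx0.172$, and show that the exponent is optimal under the Dense versus Random hypothesis. They use the log-density method of Bhaskara et al.~\cite{BCCFV}; see also~\cite{CDM}. The method maintains a set of candidate vertices. A \emph{hair step} intersects the set with the neighborhood of a guessed vertex, and a \emph{backbone step} replaces the set by its own neighborhood.

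\vspace{0.5\baselineskip}
\noindent\textbf{Approximation Algorithms for General Metrics.}
Segev and Segev~\cite{SS} obtained the ratio $\tilde O(n^{2/3})$, and Gupta et al.~\cite{GHNR} improved it to $O(\min\{\sqrt n,\sqrt k\})$. Dinitz, Kortsarz and Nutov~\cite{DKN} reached $n^{0.448}$ for graphs with unit weights. The general bound did not move until this year, when Chlamt\'a\v{c}~\cite{Chl} obtained $n^{0.3+\varepsilon}$ and Zhao and Xiao~\cite{ZX} obtained $O(n^{1/4}\log^{12}n)$. Both algorithms embed the metric in a tree, and both build solutions from the neighborhood of one terminal. Chlamt\'a\v{c} also gives evidence that the exponent in $\sqrt k$ cannot be improved.

\vspace{0.5\baselineskip}
So the best exponent of $n$ is at most $0.25$, and conjecturally at least $0.171$. \emph{Can Steiner $k$-Forest be approximated within a factor polynomially smaller than $n^{1/4}$?} We show that it can. Our starting point is the hierarchical grouping of Luo, Florio, Das and Guo~\cite{LFDG}, designed for multi-vehicle Dial-a-Ride. They double clusters of requests by repeated matching, bound the cost one round at a time, and treat each resulting group as a single object in a second phase. Our \textbf{contributions} are the following.
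\begin{itemize}
\item We give an $O(n^{1/5+\varepsilon})$-approximation for Steiner $k$-Forest and for its minimum-ratio version, in arbitrary metrics and with repeated demands allowed.
\item We introduce a \emph{widening step}, which takes the place of the backbone step when costs come from a tree. It lets us take many hair steps in succession, and it is the source of the improvement over $n^{1/4}$.
\item We obtain an $O(n^{1/5+\varepsilon})$-approximation for non-preemptive Dial-a-Ride. The previous best bound in terms of $n$ was again $O(n^{1/4}\log^{12}n)$~\cite{ZX}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
Let $(V,\dist)$ be a metric on $n$ points. A \emph{demand} is a pair $(s,t)$ of distinct points, called its source and its sink. Demands are listed one by one, and a pair may occur many times. A weighted graph is handled through its shortest-path metric.

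\begin{definition}[Steiner $k$-Forest]
Given a metric, a list of demands and an integer $k$, find a forest of minimum length that connects the source to the sink for at least $k$ demands. In the \textbf{minimum-ratio} version, find a set $Q$ of demands with $1\le|Q|\le k$ and a tree containing their endpoints, so as to minimize the length of the tree divided by $|Q|$.
\end{definition}

\begin{example}\label{ex:hubs}
Let a root be joined by unit edges to many hubs, and let each hub carry many terminals at negligible distance. Suppose that the optimum uses $q$ hubs and $q$ terminals at each. Then $q$ of its terminals, one per hub, cost about as much as all $q^2$. On a star with unit edges, a $1/q$ fraction of the terminals would have a $1/q$ fraction of the cost.
\end{example}

\paragraph{Parameters.}
Logarithms have base two. Fix $\varepsilon\in(0,1/2)$ and put
\[
\tau=\lceil n^{\varepsilon}\rceil,\qquad \rho=\lceil n^{1/5}\rceil\,\tau,\qquad h=\lceil4\log n\rceil,\qquad \theta=h^{-4}.
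\]
We write $a\lesssim b$ if $a\le h^{C}b$ for an absolute constant $C$. We assume that $n$ is large in terms of $\varepsilon$, since smaller instances can be solved by enumeration. In particular, $a\lesssim b/\tau$ implies $a\le b/2$. A power of two may have a negative exponent.

\begin{definition}[Layered Forest]
A \textbf{layered forest} is a rooted forest with at most $h$ levels and at most $n$ nodes per level, in which all leaves lie on the lowest level and each parent lies one level above its children. Each node $x$ has a weight $w(x)>0$ and counts as its own ancestor. The \textbf{cost} $c(X)$ of a set $X$ of nodes is the total weight of the nodes that are ancestors of some member of $X$. We require $c(\{v\})\le1$ for every leaf $v$. The set of leaves under $x$ is denoted by $V_x$.
\end{definition}

\section{\HGS: A New Algorithm for Steiner $k$-Forest}\label{sec:algo}

We call our algorithm \emph{Hierarchical Grouping and Search} (\HGS). Like~\cite{Chl,ZX}, it solves the minimum-ratio problem on a tree.

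\begin{fact}[Tree Embedding~\cite{FRT}]\label{fact:frt}
One can sample in polynomial time a rooted tree with leaf set $V$ and the following properties. All leaves have the same depth. Edge lengths depend only on depth and halve with each step down. The tree distance between any $u,v\in V$ is at least $\dist(u,v)$, and its expectation is $O(\log n)\dist(u,v)$.
\end{fact}

After guessing and scaling (Section~\ref{sec:proof}), the following problem remains.

\begin{definition}[Rooted Problem]\label{def:rooted}
We are given a layered forest with levels $0,\dots,I$, a list of demands between its leaves, and an integer $k\ge1$. Nodes of level $i$ have weight $w_i=2^iw_0$, where $w_0\le1/(2n^2)$. A source may coincide with its sink. For a set $Q$ of demands, $\cost(Q)$ is the cost of its set of sources plus the cost of its set of sinks. We are promised a set $Q^*$ of $k$ demands whose sources have cost at most $1$ and whose sinks have cost at most $1$. The goal is to find $Q$ with $1\le|Q|\le k$ and $\cost(Q)/|Q|\lesssim\rho/k$.
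\end{definition}

Two obstacles prevent a direct use of the log-density method.
\begin{enumerate}
\item On a star, an optimum of small degree is easy to approximate, because any $k$ demands will do. In a tree, even an optimum that is a matching can hide a dense subgraph on a higher level.
\item On a star, a small subgraph of large degree is a good solution. In a tree it can be expensive, as in Example~\ref{ex:hubs}. So when a backbone step fails to reach more of the optimum, we do not get a solution in return.
\end{enumerate}

Hierarchical grouping removes the first obstacle. Node weights double from one level to the next, so a group of demands that doubles at the same rate can always pay for its own ancestors. If a group reaches the top, it is a solution. Otherwise the groups that found no partner on some level form the edges of a simple graph, in which the optimum has average degree $\gtrsim\rho$.

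For the second obstacle we use the expense itself. A small part of the optimum is expensive only if it is spread thinly over heavy nodes. Much more of the optimum then lies under those nodes, and we reach it by taking their whole subtrees. This is the widening step. It would be too costly at nodes with very large subtrees, but such nodes have small total weight, and many small solutions can share them.

\begin{algorithm}[ht]
\small
\caption{\textsc{Hierarchical Grouping and Search} (\HGS)}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE An instance of the Rooted Problem
\STATE Run \textsc{Grouping} \COMMENT{Algorithm~\ref{alg:group}}
\IF{there is a group of rank $I$}
\RETURN that group
\ENDIF
\FOR{each simple instance $(G_i,\kappa_i)$ produced, with $\kappa_i\le n^2$}
\STATE Run \textsc{Search}$(G_i,\kappa_i)$ \COMMENT{Algorithm~\ref{alg:search}}
\STATE Convert its output, if any, to a set of demands by Theorem~\ref{thm:group}(3)
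\ENDFOR
\RETURN the set $Q$ found with the least $\cost(Q)/|Q|$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, Steiner $k$-Forest and its minimum-ratio version have randomized polynomial-time algorithms that return an $O(n^{1/5+\varepsilon})$-approximate solution with high probability.
\end{theorem}

In non-preemptive Dial-a-Ride, a vehicle of given capacity must carry each object from its source to its sink, with no intermediate unloading, along a shortest possible tour. The reduction of~\cite{GHNR} quoted in Section~\ref{sec:intro} gives the following.

\begin{corollary}
For every fixed $\varepsilon>0$, single-vehicle non-preemptive Dial-a-Ride on $n$ locations has a randomized polynomial-time $O(n^{1/5+\varepsilon})$-approximation, for every capacity.
\end{corollary}

\section{Part (I): Grouping}\label{sec:group}

This section reduces the Rooted Problem to instances of the following kind.

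\begin{definition}[Simple Instance]\label{def:simple}
A \textbf{simple instance} $(G,\kappa)$ consists of an integer $\kappa\ge1$ and a simple bipartite graph $G$ whose sides $L$ and $R$ are the leaf sets of two disjoint layered forests. A \textbf{witness} is a set $H_0$ of $\kappa$ edges whose sets of endpoints $S_0\subseteq L$ and $T_0\subseteq R$ satisfy
\[
c(S_0),\,c(T_0)\le1\qquad\text{and}\qquad |S_0|,\,|T_0|\le4h\kappa/\rho .
\]
For vertex sets $X,Y$ on opposite sides, $e(X,Y)$ is the number of edges between them. The \textbf{price} of the pair $(X,Y)$ is $(c(X)+c(Y))/\min\{e(X,Y),\kappa\}$.
\end{definition}

We use the doubling scheme of~\cite{LFDG} with one change. Two groups may be matched only if they share their source ancestor and their sink ancestor on the current level, and the unmatched groups are the output. Zhao and Xiao~\cite{ZX} obtain a related reduction recursively, by moving endpoints to ancestors and bucketing multiplicities.

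A \emph{cell of level $i$} is an ordered pair $(x,y)$ of nodes of level $i$. It contains the demands with source under $x$ and sink under $y$. Let $b_i$ be the least power of two that is at least $\max\{1,kw_i/\rho\}$. For each $i<I$, either $b_{i+1}=b_i=1$, or
\begin{equation}\label{eq:double}
b_{i+1}=2b_i\qquad\text{and}\qquad b_i<2kw_i/\rho .
\end{equation}
A \emph{group of rank $i$} will be a set of $b_i$ demands in one cell of level $i$.

\begin{algorithm}[ht]
\small
\caption{\textsc{Grouping}}\label{alg:group}
\begin{algorithmic}[1]
\STATE In each cell of level $0$, form as many disjoint groups of $b_0$ demands as possible, give them rank $0$, and discard the other demands
\FOR{$i=0,\dots,I-1$}
\IF{$b_{i+1}=b_i$}
\STATE Make each group of rank $i$ a group of rank $i+1$
\ELSE
\STATE In each cell of level $i$, match the groups of rank $i$ in pairs, leaving at most one unmatched
\STATE Make the union of each matched pair a group of rank $i+1$
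\STATE Let the two sides of $G_i$ be the leaves of two copies of the forest restricted to levels $i,\dots,I$
\STATE For each cell $(x,y)$ with an unmatched group of rank $i$, add the edge $xy$ to $G_i$
\STATE $\kappa_i\gets\lceil k/(2hb_i)\rceil$
\ENDIF
\ENDFOR
\RETURN the groups of rank $I$ and the instances $(G_i,\kappa_i)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Cost of a Group]\label{lem:groupcost}
If $Q$ is a group of rank $i$, then levels $0,\dots,i$ contribute at most $2h\rho|Q|/k$ to $\cost(Q)$.
\end{lemma}
\begin{proof}
For $j\le i$, the set $Q$ is a union of $|Q|/b_j$ groups of rank $j$, each inside one cell of level $j$. So level $j$ contributes at most $2w_j|Q|/b_j\le2\rho|Q|/k$.
\end{proof}

\begin{theorem}\label{thm:group}
\textsc{Grouping} runs in polynomial time and has the following properties.
\begin{enumerate}
\item[(1)] Any group of rank $I$ solves the Rooted Problem.
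\item[(2)] If there is no group of rank $I$, then some $(G_i,\kappa_i)$ has a witness.
\item[(3)] A pair of finite price $p$ in $(G_i,\kappa_i)$ yields a set $Q$ of demands with $1\le|Q|\le k$ and $\cost(Q)/|Q|\le2h(p\kappa_i+\rho)/k$.
\end{enumerate}
\end{theorem}
\begin{proof}
The running time is clear. Part (1) follows from Lemma~\ref{lem:groupcost}, since $b_I\le\max\{1,2k/\rho\}\le k$.

(2) If $b_0=1$, no demand is discarded. Otherwise at most $n^2b_0<2n^2kw_0/\rho\le k/2$ are discarded. Every other demand ends in an unmatched group. So for some $i$, the unmatched groups of rank $i$ contain at least $k/(2h)$ demands of $Q^*$. At least $\kappa_i$ of these groups meet $Q^*$. Let $H_0$ consist of $\kappa_i$ of the corresponding edges. Its left endpoints are ancestors of sources of $Q^*$, so they have cost at most $1$. By~\eqref{eq:double}, their number is at most
\[
1/w_i<2k/(\rho b_i)\le4h\kappa_i/\rho .
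\]
The same holds on the right.

(3) Let the pair be $(X,Y)$. Choose $\min\{e(X,Y),\kappa_i\}$ edges between $X$ and $Y$, and let $Q$ be the union of their groups. Then $|Q|\le\kappa_ib_i\le k/(2h)+2k/\rho\le k$. Levels $i,\dots,I$ contribute at most $c(X)+c(Y)=p|Q|/b_i$ to $\cost(Q)$, and $1/b_i\le2h\kappa_i/k$. Lemma~\ref{lem:groupcost} bounds the lower levels.
\end{proof}

\section{Part (II): Search}\label{sec:search}

Fix a simple instance $(G,\kappa)$ with a witness $H_0$. Note that $\kappa\le n^2$. The algorithm \textsc{Search} records many pairs and returns the one of least price. Its subroutines are defined in the subsections below. Everything stated for $L$ also applies with the sides exchanged.

The algorithm guesses two degrees $d_L$ and $d_R$. It gives each vertex of $L$ the \emph{mass} $d_L/\kappa$ and each vertex of $R$ the mass $d_R/\kappa$. We write $\mu(X)$ for the total mass of $X$, and set
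\[
A=\frac h\theta\cdot\frac{n\max\{d_L,d_R\}}{\kappa},\qquad P=\frac{\kappa}{d_Ld_R},\qquad D=\frac{A}{\theta\rho^2}.
\]
Each side has mass at most $\theta A/h$. Informally, the witness has mass $1$ on each side, and a neighborhood inside the witness has mass $1/P$. Let $\Lambda$ be the set of powers of two in $[n^{-4},n^4]$.

\begin{algorithm}[ht]
\small
\caption{\textsc{Search}$(G,\kappa)$}\label{alg:search}
\begin{algorithmic}[1]
\FOR{all powers of two $d_L,d_R\in[1,\kappa]$}
\STATE Run \textsc{Clean} to obtain an induced subgraph $G'$ with sides $L',R'$ \COMMENT{Section~\ref{sec:clean}}
\STATE $\calW_0\gets\{L'\}$, and $\calW_j\gets\emptyset$ for $j\ge1$
\FOR{$j=0,\dots,\lceil1/\varepsilon\rceil$ and each $W\in\calW_j$}
\STATE \textsc{Probe}$(W)$ \COMMENT{Section~\ref{sec:tools}}
\FOR{each vertex $v$ of $G'$ on the side opposite to $W$}
\STATE $X\gets$ the set of neighbors of $v$ in $W$
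\IF{$P<\rho/\tau$}
\STATE For each $\lambda\in\Lambda$, add to $\calW_{j+1}$ the $\lambda$-core of $X$ with values $\mu$ \COMMENT{Section~\ref{sec:tools}}
\ELSE
\STATE Add the outputs of \textsc{Widen}$(X)$ to $\calW_{j+1}$ \COMMENT{Section~\ref{sec:widen}}
\ENDIF
\ENDFOR
\ENDFOR
\ENDFOR
\RETURN the recorded pair of least finite price, if there is one
\end{algorithmic}
\end{algorithm}

Classify the edges of $H_0$ by the $H_0$-degrees of their two endpoints, rounded down to powers of two. There are at most $h^2$ classes. Let $H_1$ be a largest class. We analyze the iteration in which $(d_L,d_R)$ is the pair that defines $H_1$. Then $|H_1|\ge\kappa/h^2$, and $H_1$ has at most $\kappa/d_L$ left endpoints, each of degree less than $2d_L$. Since $|S_0|\le4h\kappa/\rho$, we have $d_L\ge\rho/(8h^3)$, and likewise for $d_R$. This degree bound is what the grouping has gained. It gives
\begin{equation}\label{eq:AP}
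AP=\frac h\theta\cdot\frac{n}{\min\{d_L,d_R\}}\lesssim\frac n\rho\le\frac{\rho^4}{\tau^5}.
\end{equation}
Also $A\lesssim n$, because $d_L,d_R\le\kappa$.

Call a pair \emph{good} if its price is at most $h^{C_0}\rho/\kappa$. Here $C_0$ is an absolute constant, large enough for the three price bounds derived in the proofs of Lemmas~\ref{lem:complete}, \ref{lem:probe} and~\ref{lem:clean}. \textbf{For the rest of this section we assume that no good pair is ever recorded}, and we derive a contradiction.

\subsection{Cores and Probes}\label{sec:tools}

Consider a finite set of \emph{items} with positive values. Each item sits at a node of one forest or, if it is an edge, at its two endpoints. An item is \emph{under} $x$ if it sits in the subtree of $x$. The \emph{$\lambda$-core} is what remains after the following process: while there is a node $x$ such that the remaining items under $x$ have total value in $(0,\lambda w(x))$, delete these items. We say that they are \emph{deleted at $x$}.

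\begin{lemma}[Cores]\label{lem:core}
(a) If the $\lambda$-core has total value $\pi$, then in each forest the nodes at which its items sit have cost at most $h\pi/\lambda$.
(b) For any node set $S$, the items deleted at ancestors of $S$ have total value at most $\lambda c(S)$.
\end{lemma}
\begin{proof}
If a node $x$ has a core item under it, then $w(x)$ is at most $1/\lambda$ times the value of the core items under it. Each item is under at most $h$ nodes of a forest. This proves (a). For (b), a node $x$ causes at most one deletion, and its value is less than $\lambda w(x)$.
\end{proof}

The next lemma cuts a large solution into pieces of equal cost. Similar averaging arguments appear in~\cite{Chl,ZX}.

\begin{lemma}[Splitting]\label{lem:split}
There is a polynomial-time procedure \textsc{Offer}$(X,Y)$ that, whenever $e(X,Y)>0$, records a pair of price at most
\[
\frac{4\rho}{\kappa}+\frac{16\,m(X,Y)}{e(X,Y)},\qquad\text{where}\quad m(X,Y)=\max\Bigl\{1,\;c(X),\;c(Y),\;\frac{c(X)c(Y)}{\rho}\Bigr\}.
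\]
\end{lemma}
\begin{proof}
Let $c_X=\max\{1,c(X)\}$, $c_Y=\max\{1,c(Y)\}$ and $B=\min\{\rho,c_X,c_Y\}$. List $X$ in depth-first order as $v_1,v_2,\dots$, and put $v_i$ in part number $\lceil c(\{v_1,\dots,v_i\})/B\rceil$. There are at most $2c_X/B$ parts, and each is an interval of the list. If $v_i$ shares an ancestor with an earlier vertex, it shares that ancestor with $v_{i-1}$. So the cost of a part is the cost of its first vertex plus the increase of the prefix cost within the part. This is at most $1+B\le2B$.

Split $Y$ in the same way, and record the pair of parts with the most edges. It has total cost at most $4B\le4\rho$ and at least $e(X,Y)B^2/(4c_Xc_Y)$ edges. Finally, $c_Xc_Y/B\le m(X,Y)$.
\end{proof}

So \textsc{Offer}$(X,Y)$ records a pair of price $\lesssim\rho/\kappa$ whenever $m(X,Y)\lesssim\rho\,e(X,Y)/\kappa$. We now define two procedures for a set $W\subseteq L$. Both work in the full graph $G$.
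\begin{itemize}
\item \textsc{Complete}$(W)$. For each $\lambda\in\Lambda$, compute the $\lambda$-core of the edges incident with $W$, each with value $1$. Call \textsc{Offer} on its two sets of endpoints.
\item \textsc{Probe}$(W)$. Call \textsc{Complete}$(W)$. For each $\lambda\in\Lambda$, compute the $\lambda$-core $Z$ of the neighbors $v$ of $W$, with values $e(W,\{v\})$. Call \textsc{Offer}$(W,Z)$ and \textsc{Complete}$(Z)$.
\end{itemize}

\begin{lemma}[Completion]\label{lem:complete}
Suppose that \textsc{Complete}$(W)$ is called and that $W$ is incident with at least $f\kappa$ edges of $H_0$, where $f\ge1/\rho$. Then $c(W)>f\rho^2$.
\end{lemma}
\begin{proof}
Suppose $c(W)\le f\rho^2$. Take $\lambda\in\Lambda$ with $f\kappa/8<\lambda\le f\kappa/4$. Let $F$ be the core, with endpoint sets $X\subseteq W$ and $Y$. An edge of $H_0$ can be deleted only at an ancestor of $S_0$ or $T_0$. By Lemma~\ref{lem:core}(b), $|F|\ge f\kappa-2\lambda\ge\lambda$. With Lemma~\ref{lem:core}(a), this gives $\max\{1,c(X),c(Y)\}\le h|F|/\lambda$. Since $c(X)/\rho\le f\rho$ and $f\rho\ge1$,
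\[
m(X,Y)\le f\rho\cdot h|F|/\lambda\le8h\rho|F|/\kappa .
\]
So a good pair is recorded, a contradiction.
\end{proof}

\begin{lemma}[Probing]\label{lem:probe}
Suppose that \textsc{Probe}$(W)$ is called, where $W\subseteq L$, $c(W)\le M$ and $\rho\le M\le n^2$. Then there is a set $Z\subseteq R$, incident with fewer than $\kappa/\rho$ edges of $H_0$, such that $e(W,T_0\setminus Z)\le\kappa M/\rho^2$.
\end{lemma}
\begin{proof}
Take $\lambda\in\Lambda$ with $\kappa M/(2\rho^2)<\lambda\le\kappa M/\rho^2$, and let $Z$ be the corresponding core. Lemma~\ref{lem:core}(b) gives $e(W,T_0\setminus Z)\le\lambda$. If $c(Z)\ge\rho$, then Lemma~\ref{lem:core}(a) gives
\[
m(W,Z)\le\frac{Mc(Z)}{\rho}\le\frac{Mh\,e(W,Z)}{\rho\lambda}\le\frac{2h\rho\,e(W,Z)}{\kappa},
\]
and a good pair is recorded. Hence $c(Z)<\rho$. Lemma~\ref{lem:complete} with $f=1/\rho$ shows that $Z$ is incident with fewer than $\kappa/\rho$ edges of $H_0$.
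\end{proof}

\subsection{Cleaning}\label{sec:clean}

Call a node $x$ \emph{$\delta$-popular} if $w(x)\le\delta\rho\,\mu(V_x)/A$. Here $V_x$ always refers to the original forest. Summing over the levels shows that
\begin{equation}\label{eq:popular}
\text{the $\delta$-popular nodes of one forest have total weight at most $\delta\rho$.}
\end{equation}
Let $\Delta$ be the set of powers of two in $[\theta/8,D]$. Since $D\lesssim n$, we have $|\Delta|\le h$. The procedure \textsc{Clean} has three steps.

\vspace{0.5\baselineskip}
\noindent\textbf{(I). Remove subtrees of small mass.}
Let $U_L$ and $U_R$ be the $\theta$-cores of $L$ and $R$ with values $\mu$. Call \textsc{Probe} on both. By Lemma~\ref{lem:core}(a), both have cost at most $A$. Every ancestor $y$ of $U_L$ has $w(y)\le\mu(V_y)/\theta$. So for each node $x$,
\begin{equation}\label{eq:subtree}
\text{the ancestors of $U_L$ in the subtree of $x$ have total weight at most $h\mu(V_x)/\theta$.}
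\end{equation}

\noindent\textbf{(II). Remove vertices of large degree.}
Delete each vertex of $U_L$ with more than $Dd_L$ neighbors in $U_R$. Simultaneously, delete each vertex of $U_R$ with more than $Dd_R$ neighbors in $U_L$. Let $\widehat G$ be the subgraph induced by the remaining vertices of $U_L\cup U_R$. If $P<\rho/\tau$, return $G'=\widehat G$.

\vspace{0.5\baselineskip}
\noindent\textbf{(III). Remove patches.}
A patch is a small solution that pays for all its nodes except the popular ones.

\begin{definition}[Patch]
A \textbf{left $\delta$-patch} is a nonempty set $F$ of edges of $\widehat G$ with the following properties. Its set $X$ of left endpoints, called its \textbf{base}, lies in the neighborhood of a single vertex of $\widehat G$, and:
\begin{enumerate}
\item[(P1)] each $u\in X$ has at least $\delta d_L$ edges in $F$;
\item[(P2)] each ancestor $x$ of $X$ is $1$-popular or satisfies $w(x)\le\rho\,\mu(X\cap V_x)$;
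\item[(P3)] each ancestor $y$ of a right endpoint of $F$ is $\delta$-popular or satisfies $w(y)\le\rho|F_y|/\kappa$, where $F_y$ is the set of edges of $F$ under $y$.
\end{enumerate}
Right $\delta$-patches are defined symmetrically.
\end{definition}

Separately for each side and each $\delta\in\Delta$, greedily collect a maximal family of $\delta$-patches with disjoint bases. After each addition, call \textsc{Offer} on the two endpoint sets of the union of the family. At the end, delete from $\widehat G$ the bases of all collected patches, and return the resulting graph $G'$. By maximality, \emph{no set of edges of $G'$ is a $\delta$-patch with $\delta\in\Delta$.}

The next patch can be found in polynomial time. For each vertex $v$, start with all edges of $\widehat G$ at those neighbors of $v$ that lie in no base of the current family. Repeatedly delete the edges at a vertex that violates (P1), or under a node that violates (P2) or (P3). A vertex or node that satisfies its condition for some edge set also satisfies it for every superset. Hence no edge of a patch contained in the starting set is ever deleted, and what remains is either empty or a patch.

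\begin{lemma}[The Witness Survives]\label{lem:clean}
We have $A>\theta\rho^2$, and so $A\ge\rho$ and $D>1$. Moreover, $G'$ contains a set $H\subseteq H_1$ of at least $\theta\kappa$ edges, with endpoint sets $S\subseteq L'$ and $T\subseteq R'$, such that:
\begin{enumerate}
\item[(a)] the $H$-degrees lie in $[\theta d_L,2d_L)$ on $S$ and in $[\theta d_R,2d_R)$ on $T$;
\item[(b)] each ancestor $x$ of $S\cup T$ has at least $\theta\kappa\,w(x)$ edges of $H$ under it.
\end{enumerate}
\end{lemma}
\begin{proof}
A set of vertices of mass $a$ is incident with at most $2a\kappa$ edges of $H_1$. We bound the number of edges of $H_1$ lost on each side.

In step (I), the vertices removed from $S_0$ have mass at most $\theta$, by Lemma~\ref{lem:core}(b). This loses at most $2\theta\kappa$ edges. So $U_L$ is incident with at least $\kappa/h^2-2\theta\kappa\ge\theta\kappa$ edges of $H_0$, and Lemma~\ref{lem:complete} gives $A\ge c(U_L)>\theta\rho^2$.

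For step (II), apply Lemma~\ref{lem:probe} with $W=U_L$ and $M=A$. At most $\kappa A/(\rho^2Dd_R)=\theta\kappa/d_R$ vertices of $T_0\setminus Z$ have more than $Dd_R$ neighbors in $U_L$. So this step loses at most $2\theta\kappa+\kappa/\rho\le3\theta\kappa$ edges on each side.

Step (III) is run only when $P\ge\rho/\tau$. By~\eqref{eq:AP}, every neighborhood in $\widehat G$ then has mass at most
\[
\frac DP=\frac{AP}{\theta\rho^2P^2}\lesssim\tau^{-3}.
\]
So every base has mass at most $1$. We claim that the bases of each family have total mass less than $\theta$. Otherwise consider the first moment at which the mass reaches $\theta$. Let $F$ be the union of the family at that moment, $X$ the union of the bases, and $Y$ the set of other endpoints. Then $\theta\le\mu(X)\le2$, and (P1) gives $|F|\ge\theta\delta\kappa\ge\theta^2\kappa/8$. The patches are edge-disjoint. We sum (P2) and (P3) over them and count each popular node once, using~\eqref{eq:popular}:
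\[
c(X)\le\rho+h\rho\,\mu(X)\lesssim\rho,\qquad c(Y)\le\delta\rho+h\rho|F|/\kappa\lesssim\rho|F|/\kappa .
\]
Hence $m(X,Y)\lesssim\rho|F|/\kappa$, and a good pair is recorded. This proves the claim. So step (III) loses at most $2h\theta\kappa$ edges on each side.

Finally, take the edges of $H_1$ that lie in $G'$. Repeatedly delete those at a vertex that violates the lower bound in (a), or under a node that violates (b). On the left, the first rule loses at most $(\kappa/d_L)\theta d_L=\theta\kappa$ edges, and the second at most $\theta\kappa\,c(S_0)\le\theta\kappa$. The same holds on the right. The remaining set $H$ has at least $\bigl(h^2-2(7+2h)\bigr)\theta\kappa\ge\theta\kappa$ edges.
\end{proof}

For a vertex set $W$ on one side of $G'$, let $\varphi(W)$ be the number of edges of $H$ incident with $W$, divided by $\kappa$. Thus $\varphi(W)\le1$ and $\varphi(L')\ge\theta$.

\subsection{Narrowing and Widening}\label{sec:widen}

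We begin with the hair step. It keeps a small part of the witness and raises the share of witness vertices in the candidate set.

\begin{lemma}[Narrowing]\label{lem:narrow}
Suppose that \textsc{Probe}$(W)$ is called, where $W\subseteq L'$, $\varphi(W)\ge f\ge2/\rho$, $c(W)\le M$ and $\rho\le M\le n^2$. Then for some $v\in R'$, the set $X$ of neighbors of $v$ in $W$ satisfies
\[
\mu(X\cap S)\ge\frac{f}{8P}\qquad\text{and}\qquad\mu(X)\le\frac{8M}{f\rho^2}\,\mu(X\cap S).
\]
\end{lemma}
\begin{proof}
Take $Z$ from Lemma~\ref{lem:probe}. For $v\in T\setminus Z$, let $p_v$ and $q_v$ be the numbers of neighbors of $v$ in $W\cap S$ and in $W$, respectively. Then
\[
\sum_vp_v\ge f\kappa-\kappa/\rho\ge f\kappa/2\qquad\text{and}\qquad\sum_vq_v\le\kappa M/\rho^2 .
\]
Since $|T|\le\kappa/d_R$, the vertices with $p_v<fd_R/8$ contribute at most $f\kappa/8$ to the first sum. So do the vertices with $p_v<q_vf\rho^2/(8M)$. Some vertex is of neither kind, and it has both properties.
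\end{proof}

Now let $P\ge\rho/\tau$, and let $X\subseteq L'$ lie in the neighborhood of one vertex of $G'$. The procedure \textsc{Widen}$(X)$ starts with the set $F$ of all edges of $G'$ incident with $X$. It runs one phase for each $\delta\in\Delta$, in decreasing order.

In phase $\delta$, a vertex of $X$ is \emph{active} as long as it has at least $\delta d_L$ edges in $F$. An edge of $F$ is active if its left endpoint is. While there are active edges, they satisfy (P1) and do not form a patch, so they violate (P2) or (P3) at some node $x$. The procedure \emph{marks} $x$ with the \emph{load}
\[
\ell(x)=\begin{cases}\text{the mass of the active vertices under $x$,}&\text{if $x$ is on the left,}\\[2pt]
\text{the number of active edges under $x$, divided by $\kappa$,}&\text{if $x$ is on the right,}\end{cases}
\]
and then deletes the active edges under $x$ from $F$. The phase ends when no edge is active. The set of active edges only shrinks during a phase, so a node is marked at most once per phase.

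The \emph{type} of a mark consists of the phase $\delta$, the side and level of $x$, and the power of two $t$ with $t\le w(x)/\ell(x)<2t$. Since $\rho\ell(x)<w(x)\le1$ and $\ell(x)\ge1/\kappa$, we have $\rho/2<t\le\kappa$. So there are at most $2h^3$ types. For each type and each $\lambda\in\Lambda$, the procedure computes the $\lambda$-core of the nodes marked with that type, with values $w$. It outputs the set of all vertices of $G'$ under the nodes of this core. This set may lie on either side.

\begin{lemma}[Widening]\label{lem:widen}
Let $g=\mu(X\cap S)>0$, and suppose $\mu(X)\le\alpha g$. Then for some output $W'$ of \textsc{Widen}$(X)$ and some number $f'$,
\[
\varphi(W')\ge f'\gtrsim\rho g\qquad\text{and}\qquad c(W')\lesssim\alpha\Bigl(D+\frac{f'A}{\rho}\Bigr).
\]
\end{lemma}
\begin{proof}
At the start of phase $\delta$, each vertex of $X$ has fewer than $2\delta d_L$ edges in $F$. For the first phase this follows from step (II) of \textsc{Clean}, and for later phases from the end of the preceding one. After the last phase, each vertex has fewer than $\theta d_L/4$ edges in $F$. By Lemma~\ref{lem:clean}(a), at least $|X\cap S|\,\theta d_L/2=\theta\kappa g/2$ edges of $H$ have been deleted.

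Choose a type whose marks deleted at least $\theta\kappa g/(4h^3)$ edges of $H$. Let $\delta$ and $t$ be its parameters, let $Y$ be its set of nodes, and let $Y^*\subseteq Y$ consist of the ancestors of $S\cup T$. Put $\omega=w(Y^*)$, and note that $\omega\le c(Y^*)\le1$. A mark at $x$ deletes at most $2\kappa\ell(x)$ edges of $H$, and it deletes none unless $x\in Y^*$. Therefore $Y^*\ne\emptyset$, $\omega\ge1/\kappa$, and
\begin{equation}\label{eq:omega}
\omega\ge t\sum_{x\in Y^*}\ell(x)\ge\frac{t\theta g}{8h^3}.
\end{equation}

Let $\gamma=1$ if $Y$ is on the left, and $\gamma=\delta$ if it is on the right. No node of $Y$ is $\gamma$-popular. We claim that the loads of $Y$ sum to at most $2\gamma\mu(X)$. On the left, a vertex counted in a load loses all its edges, so it is counted only once. On the right, each edge is counted at most once, and $|F|\le2\delta\kappa\,\mu(X)$ at the start of the phase. The claim and~\eqref{eq:omega} give
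\begin{equation}\label{eq:wY}
w(Y)\le4t\gamma\,\mu(X)\le4t\gamma\alpha g\lesssim\gamma\alpha\omega .
\end{equation}

Take $\lambda\in\Lambda$ with $\omega/4<\lambda\le\omega/2$. Let $Y'$ be the $\lambda$-core of $Y$, and let $W'$ be the corresponding output. By Lemma~\ref{lem:core}(b), $w(Y'\cap Y^*)\ge\omega/2$. The nodes of $Y$ lie on one level, so their subtrees are disjoint. Lemma~\ref{lem:clean}(b) now gives $\varphi(W')\ge f'$ for $f'=\theta\omega/2$. By~\eqref{eq:omega} and $t>\rho/2$, we have $f'\gtrsim\rho g$.

Every ancestor of $W'$ is an ancestor of $Y'$ or lies in the subtree of a node of $Y'$. By Lemma~\ref{lem:core}(a) and~\eqref{eq:wY}, those of the first kind have total weight
\[
c(Y')\le h\,w(Y)/\lambda\lesssim\gamma\alpha\le D\alpha .
\]
By~\eqref{eq:subtree}, and because no node of $Y$ is $\gamma$-popular, those of the second kind have total weight at most
\[
\frac h\theta\sum_{x\in Y}\mu(V_x)\le\frac h\theta\cdot\frac{A}{\gamma\rho}\,w(Y)\lesssim\frac{\alpha f'A}{\rho}.\qedhere
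\]
\end{proof}

\subsection{The Guarantee}

We measure a candidate set by its cost divided by the square of a lower bound $f$ on $\varphi$. One narrowing step followed by one widening step multiplies this quantity by about $AP/\rho^4$. By~\eqref{eq:AP}, that factor is about $n/\rho^5$, which explains the exponent $1/5$.

\begin{theorem}\label{thm:search}
\textsc{Search} is deterministic and uses $n^{O(1/\varepsilon)}$ arithmetic operations. If $(G,\kappa)$ has a witness, it returns a pair of price $\lesssim\rho/\kappa$.
\end{theorem}
\begin{proof}
Each member of $\calW_j$ contributes $\lesssim n$ members to $\calW_{j+1}$, and every subroutine is polynomial. This gives the running time. It remains to refute the assumption that no good pair is recorded.

\emph{Case 1: $P<\rho/\tau$.} Apply Lemma~\ref{lem:narrow} with $W=L'$, $f=\theta$ and $M=A$. We obtain a set $X$ with $g=\mu(X\cap S)\gtrsim1/P$ and $\mu(X)\lesssim gA/\rho^2$. Since $1/\kappa\le g\le1$, there is $\lambda\in\Lambda$ with $g/4<\lambda\le g/2$. Let $X'\in\calW_1$ be the $\lambda$-core of $X$. By Lemma~\ref{lem:core}(b), $\mu(X'\cap S)\ge g/2$. By Lemma~\ref{lem:clean}(a), $\varphi(X')\ge f'$ for $f'=\theta g/2$. We have $f'\gtrsim1/P>\tau/\rho$, so $f'\ge1/\rho$. By Lemma~\ref{lem:core}(a) and~\eqref{eq:AP},
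\[
c(X')\le\frac{h\mu(X)}{\lambda}\lesssim\frac{A}{\rho^2}\lesssim\frac{\rho^2}{\tau^5P}\lesssim\frac{f'\rho^2}{\tau^5}.
\]
This contradicts Lemma~\ref{lem:complete}.

\emph{Case 2: $P\ge\rho/\tau$.} We show by induction on $j\le\lceil1/\varepsilon\rceil$ that there are $W\in\calW_j$ and a number $f$ with
\begin{equation}\label{eq:inv}
\varphi(W)\ge f\ge\frac2\rho\qquad\text{and}\qquad c(W)\le M:=\frac{Af^2}{\theta^2\tau^j}.
\end{equation}
For $j=0$, take $W=L'$ and $f=\theta$. Whenever~\eqref{eq:inv} holds, Lemma~\ref{lem:complete} gives $M>f\rho^2$, that is,
\begin{equation}\label{eq:flarge}
f>\theta^2\rho^2\tau^j/A .
\end{equation}
In particular $M\ge\rho$. Also $M\le A/\theta^2\le n^2$.

Suppose that~\eqref{eq:inv} holds for some $j<\lceil1/\varepsilon\rceil$. Apply Lemma~\ref{lem:narrow}, and then Lemma~\ref{lem:widen} with $\alpha=8M/(f\rho^2)$. We obtain $W'\in\calW_{j+1}$ and $f'\le\varphi(W')$. By~\eqref{eq:flarge} and~\eqref{eq:AP},
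\[
f'\gtrsim\frac{\rho f}{P}\gtrsim\frac{\rho^3}{AP}\gtrsim\frac{\tau^5}{\rho}.
\]
Hence $f'\ge2/\rho$, and so $D\lesssim A/\rho^2\le f'A/\rho$. Using $f\lesssim f'P/\rho$ and~\eqref{eq:AP} again,
\[
c(W')\lesssim\frac{M}{f\rho^2}\cdot\frac{f'A}{\rho}
=\frac{M}{f^2}\cdot\frac{ff'A}{\rho^3}
\lesssim\frac{M}{f^2}\,(f')^2\,\frac{AP}{\rho^4}
\lesssim\frac{A(f')^2}{\theta^2\tau^{j+5}} .
\]
The hidden factors do not depend on $j$, and their product is less than $\tau^4$. So~\eqref{eq:inv} holds for $j+1$.

For $j=\lceil1/\varepsilon\rceil$ we have $\tau^j\ge n\gtrsim A$. Then~\eqref{eq:flarge} gives $f\gtrsim\rho^2$, which contradicts $f\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorems~\ref{thm:group} and~\ref{thm:search}, \HGS\ solves the Rooted Problem in polynomial time. We first transfer this to general metrics.

\begin{lemma}\label{lem:ratio}
There is a randomized polynomial-time algorithm for the minimum-ratio problem that, with probability at least $1/2$, has approximation ratio $\lesssim\rho$.
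\end{lemma}
\begin{proof}
Let an optimal solution have demand set $Q^*$ and length $\ell^*$. Sample a tree by Fact~\ref{fact:frt}. Put $I=\lceil2\log n\rceil+1$. Extend each leaf downward by a path of $I$ edges whose lengths continue to halve, and move the point of $V$ to the end of this path. No distance decreases, and none more than doubles. Consider the smallest subtree that contains the endpoints of $Q^*$. Let $z$ be its highest node and $\beta^*$ its length. By Markov's inequality, $\beta^*=O(\log n)\ell^*$ with probability at least $1/2$.

Let $a$ be the length of the edges from $z$ to its children. Then $a\le\beta^*\le2na$. We try all choices of $z$, of $k^*=|Q^*|$, and of $\beta=2^ja\le4na$ with $j\ge0$. So we may assume that $z$ and $k^*$ are correct and that $\beta^*\le\beta\le2\beta^*$.

Form a layered forest from the first $I+1\le h$ levels below $z$. The weight of a node is the length of the edge to its parent, divided by $\beta$. All paths from $z$ down to a point have the same length, which is at most $\beta^*$. So each leaf has cost at most $1$, and $w_0\le2^{-I}\le1/(2n^2)$. Keep the demands with both endpoints below $z$, and move each endpoint to its ancestor on level $0$. This is an instance of the Rooted Problem with parameter $k^*$, and $Q^*$ fulfills the promise.

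\HGS\ returns a set $Q$ with $1\le|Q|\le k^*$ and $\cost(Q)/|Q|\lesssim\rho/k^*$. All edges below level $0$ together have length at most $na2^{-I}\le a\le\beta\,\cost(Q)$. So the subtree joining the endpoints of $Q$ to $z$ has length at most $2\beta\,\cost(Q)$. Shortcutting an Euler tour of it gives a tree in the metric of length at most $4\beta\,\cost(Q)\lesssim\rho|Q|\ell^*/k^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeating the algorithm of Lemma~\ref{lem:ratio} makes its failure probability exponentially small. Let $\eta\lesssim\rho$ be its ratio. For Steiner $k$-Forest we use the greedy reduction, as in~\cite{GHNR}, with a preliminary step that avoids a factor $\log k$ when demands repeat.

Let $F^*$ be an optimal forest, of length $\OPT$. Guess the largest distance of a demand pair connected by $F^*$, and discard all longer demands. Every remaining pair has distance at most $\OPT$. If $F^*$ connects all of them, the $2$-approximation for Steiner Forest~\cite{AKR} suffices. Otherwise guess a pair $e^*$ that $F^*$ does not connect and whose multiplicity $m^*$ is largest among such pairs. All pairs of larger multiplicity are connected by $F^*$, so we connect them at cost at most $2\OPT$ and subtract their demands from $k$. Remove these pairs and $e^*$ from the list. The residual target $r$ is at most $n^2m^*$, because $F^*$ connects at least $r$ of the remaining demands.

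While $r>m^*$, solve the minimum-ratio problem with parameter $r$, buy the tree, remove the selected set $Q$ from the list, and decrease $r$ by $|Q|$. At the end, buy the edge $e^*$. It costs at most $\OPT$ and supplies $m^*$ further demands, so the result is feasible.

Throughout the loop, $F^*$ connects at least $r$ remaining demands. If its components connect $r_1,r_2,\dots$ of them, then $\sum_i\min\{r_i,r\}\ge r$, so some component has ratio at most $\OPT/r$. An iteration therefore costs at most $\eta\,\OPT\cdot|Q|/r$. The sum of $|Q|/r$ over all iterations but the last is at most $\ln(n^2m^*/m^*)=2\ln n$, and the last term is at most $1$. The total cost is $O(\eta\log n)\OPT=O(n^{1/5+2\varepsilon})\OPT$. Replacing $\varepsilon$ by $\varepsilon/2$ proves both statements of the theorem.
\end{proof}

\section{Discussion}

We have lowered the exponent for Steiner $k$-Forest, and with it for non-preemptive Dial-a-Ride, from $1/4$ to $1/5+\varepsilon$. Randomness is used only for the tree embedding. The running time grows as $n^{O(1/\varepsilon)}$, and we make no claim about practical performance.

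We have not determined the optimal exponent. Under the Dense versus Random hypothesis it is at least $3-2\sqrt2\approx0.172$~\cite{CDK}, and it remains open whether general metrics are harder than stars. The natural place to look for an improvement is Lemma~\ref{lem:widen}. Widening can dilute the witness by a factor of about $A/\rho$, whereas a backbone step on a star dilutes it by only about $A/\rho^2$. It would also be interesting to replace the factor $n^{\varepsilon}$ by a polylogarithmic one.

\end{document}
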